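\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Dq}{\mathcal{D}_{\underline{w}_0}^q}
\newcommand{\Lm}{\mathcal{L}_{\underline{w}_0}^-}
\newcommand{\bino}[2]{\left[\genfrac{}{}{0pt}{}{#1}{#2}\right]}

\begin{document}

\title{From leading monomials to quantum degree cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, type-independent proof of a theorem of Fang, Fourier and Reineke on monomials in the Levendorskii--Soibelman formula, which embeds the quantum degree cone into a negative tight monomial cone. We deduce the opposite inclusion, conjectured by them, from the triangular decomposition.
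\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to determine the quantum degree cones of a simple Lie algebra $\g$ without computing any commutator of quantum PBW root vectors.

To a reduced decomposition $\underline{w}_0$ of the longest Weyl group element, Backhaus, Fang and Fourier \cite{BFF} attach the \emph{quantum degree cone} $\Dq(\g)$. It has one defining inequality for each monomial appearing in the Levendorskii--Soibelman straightening relations of $U_q(\mathfrak{n}^-)$. Fang, Fourier and Reineke \cite{FFR} exhibited one such monomial for each pair of consecutive occurrences of a letter in $\underline{w}_0$, and thereby embedded $\Dq(\g)$ into the \emph{negative tight monomial cone} $\Lm(\g^L)$ of the Langlands dual. Their proof is an induction which starts from calculations in rank two, controls several error terms by Xi's formula for divided powers \cite{Xi}, and ends with a $q$-binomial sum.

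Our first result is a proof of their theorem which needs none of these steps. We show that the $q$-commutator in question is non-zero, and that it commutes up to powers of $q$ with the root vectors lying between the two occurrences. These two properties leave only one possibility for its leading monomial.

Our second result is the equality $\Dq(\g)=\Lm(\g^L)$ for all $\g$ and $\underline{w}_0$. This is \cite[Conjecture 1]{FFR}. It is established there for decompositions adapted to a Dynkin quiver, by means of Hall algebras and degenerations of modules; we know of no earlier proof in general. Here it comes from the fact that moving an $F_j$ past an $E_i$ never creates a new $E_i$.

Several of the ideas have antecedents. Leading PBW monomials go back to De Concini and Kac \cite{dCK}. Normal elements of the kind used below, and their leading terms, are studied by Goodearl and Yakimov \cite{GY} for quantum nilpotent algebras; in our setting they can be written as products of quantum minors through determinantal identities \cite{GLS,GY}, which we do not use. Moving part of a PBW monomial to the positive half by braid automorphisms is a device from the proof of the straightening relations (see \cite{dCP}), and the partial sums of roots in Section \ref{s3} are those describing vertices of Mirkovi\'c--Vilonen polytopes \cite{Kam}. The closest later work is that of Lu and Matviichuk \cite{LM}, who obtain Poisson analogues of both results on Bott--Samelson cells, using Poisson cohomology and the explicit brackets of \cite{EL}.

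In Section \ref{s2} we collect the standard facts we need and prove the theorem on monomials (Theorem \ref{Thm:term}). In Section \ref{s3} we compare the two cones (Theorem \ref{Thm:cones}).

\section{Commutators of quantum PBW root vectors}\label{s2}

\subsection{Basics on quantum groups}
Our conventions are those of \cite{FFR}. Let $\g$ be a simple Lie algebra with simple roots $\alpha_1,\ldots,\alpha_n$ and Weyl group $W$, and put $\mathcal{Q}_+=\sum_i\mathbb{N}\alpha_i$. The invariant scalar product is normalized by $(\alpha,\alpha)=2$ for short roots. We write $\langle\mu,\alpha^\vee\rangle=2(\mu,\alpha)/(\alpha,\alpha)$, $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Let $U=U_q(\g)$ be the quantum group over $\mathbb{Q}(q)$, and let $U^+$, $U^0$, $U^-$ be the subalgebras generated by the $E_i$, the $K_i^{\pm1}$ and the $F_i$, respectively. The generators $E_i$ and $F_i$ have weights $\alpha_i$ and $-\alpha_i$, and
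$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad K_iX=q^{(\alpha_i,\mu)}XK_i\ \text{ for $X$ of weight $\mu$}.$$
Lusztig's automorphisms $T_i=T''_{i,1}$ satisfy the braid relations, and so define $T_w$ for $w\in W$. The automorphism $T_w$ preserves $U^0$ and acts on weights by $w$. We have
$$T_i^{-1}(F_i)=-E_iK_i.$$

We use three textbook facts. References are to \cite{Lus}, where 37.2.4 allows one to pass between $U^+$ and $U^-$.
\begin{enumerate}
\item[(A)] Multiplication $U^+\otimes U^0\otimes U^-\to U$ is bijective (Section 3.2).
\item[(B)] If $w(\alpha_j)>0$, then both $T_w$ and $T_{w^{-1}}^{-1}$ send $E_j$ into $U^+$ and $F_j$ into $U^-$ (40.1.2).
\item[(C)] For $y\in U^-$ there are unique $\partial_j(y),\partial'_j(y)\in U^-$ with
$$[E_j,y]=K_j^{-1}\partial_j(y)+K_j\partial_j'(y)$$
(3.1.6). Only scalars are killed by all the $\partial_j$ (1.2.15), and $\partial_j$ kills $U^-\cap T_j(U^-)$ (38.1.6).
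\end{enumerate}

\subsection{Straightening relations}
Fix a reduced decomposition $\underline{w}_0=s_{i_1}\cdots s_{i_N}$ of the longest element of $W$, and set
$$\sigma_t=s_{i_1}\cdots s_{i_t},\qquad \beta_t=\sigma_{t-1}(\alpha_{i_t}),\qquad x_t=F_{\beta_t}=T_{\sigma_{t-1}}(F_{i_t}).$$
The root vector $x_t$ has weight $-\beta_t$, and the monomials $x^{\bn}=x_1^{n_1}\cdots x_N^{n_N}$ with $\bn\in\mathbb{N}^N$ form a basis of $U^-$ \cite[40.2.2]{Lus}. A monomial \emph{appears} in an element if its coefficient is non-zero. Passing to the divided powers $x_t^{(m)}=x_t^m/[m]_{q_{i_t}}!$ does not affect this notion.

\begin{theorem}[\cite{LS,dCK}]\label{Thm:LS}
Let $k<\ell$. If $x^{\bn}$ appears in
$$[x_\ell,x_k]_q:=x_\ell x_k-q^{-(\beta_k,\beta_\ell)}x_kx_\ell,$$
then $n_t=0$ unless $k<t<\ell$, and $\sum_t n_t\beta_t=\beta_k+\beta_\ell$.
\end{theorem}

Let $\be_1,\ldots,\be_N$ be the standard basis of $\mathbb{Z}^N$. Write $\bfm<\bn$ if the first non-zero entry of $\bn-\bfm$ is positive. This well-orders $\mathbb{N}^N$ compatibly with addition, and the exponents in Theorem \ref{Thm:LS} are smaller than $\be_k+\be_\ell$. By induction on $\bn$, a product in which each $x_t$ occurs $n_t$ times may therefore be reordered as if all the $[x_\ell,x_k]_q$ were zero, with an error in the span of the $x^{\bfm}$, $\bfm<\bn$. In particular, modulo monomials smaller than $x^{\bn+\be_t}$,
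\begin{equation}\label{Eq:lead}
x_t\,x^{\bn}\equiv q^{-(\beta_t,\,\sum_{r<t}n_r\beta_r)}x^{\bn+\be_t},\qquad
x^{\bn}x_t\equiv q^{-(\beta_t,\,\sum_{r>t}n_r\beta_r)}x^{\bn+\be_t}.
\end{equation}

Let $k[1]$ denote the least $\ell>k$ with $i_\ell=i_k$, when there is one. The following is \cite[Theorem 3]{FFR}, with the addition that the monomial is the leading one.

\begin{theorem}\label{Thm:term}
Let $\ell=k[1]$, and put $c_t=-\langle\alpha_{i_k},\alpha_{i_t}^\vee\rangle$ for $k<t<\ell$. Then $x_{k+1}^{(c_{k+1})}\cdots x_{\ell-1}^{(c_{\ell-1})}$ appears in $[x_\ell,x_k]_q$, and it is the largest monomial which does.
\end{theorem}

For the rest of this section we write $i=i_k=i_\ell$ and $z=[x_\ell,x_k]_q$.

\subsection{Preparations}

\begin{lemma}\label{Lem:normal}
For $k<t<\ell$ we have $x_tz=q^{(\beta_t,\beta_\ell-\beta_k)}zx_t$.
\end{lemma}

\begin{proof}
The letter $i$ does not occur strictly between the positions $k$ and $\ell$. Hence the coefficient of $\alpha_i$ in $\sigma_k^{-1}(\beta_r)$ is $-1$ for $r=k$, is $0$ for $k<r<\ell$, and is $1$ for $r=\ell$. Thus neither $\beta_k+\beta_t$ nor $\beta_t+\beta_\ell$ lies in the span of $\beta_{k+1},\ldots,\beta_{\ell-1}$. Theorem \ref{Thm:LS} gives $[x_t,x_k]_q=[x_\ell,x_t]_q=0$, and the formula follows.
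\end{proof}

\begin{lemma}\label{Lem:nonzero}
The element $z$ is non-zero.
\end{lemma}

\begin{proof}
Let $u=s_{i_{k+1}}\cdots s_{i_{\ell-1}}$ and $y=T_u(F_i)\in U^-$. The automorphism $T_{\sigma_k}^{-1}$ sends $x_k$ to $-E_iK_i$ and $x_\ell$ to $y$. Since $K_iy=q^{-(\alpha_i,u(\alpha_i))}yK_i=q^{(\beta_k,\beta_\ell)}yK_i$, we get
\begin{equation}\label{Eq:bracket}
T_{\sigma_k}^{-1}(z)=[E_i,y]\,K_i.
\end{equation}
So it is enough to show that $\partial_i(y)\neq0$. As $y$ is not a scalar, this follows from (C) once we know that $\partial_j(y)=0$ for all $j\neq i$.

If $u^{-1}(\alpha_j)>0$, then by (B), $T_u^{-1}(E_j)$ is an element of $U^+$, and its weight does not involve $\alpha_i$. It therefore commutes with $F_i$, so $[E_j,y]=0$. If $u^{-1}(\alpha_j)<0$, then $y=T_jT_{s_ju}(F_i)$ lies in $T_j(U^-)$ by (B). In both cases $\partial_j(y)=0$ by (C).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:term}}
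By Lemma \ref{Lem:nonzero}, there is a largest monomial $x^{\bn}$ appearing in $z$. By Theorem \ref{Thm:LS}, it involves only the $x_t$ with $k<t<\ell$. For such a $t$, compare the coefficients of $x^{\bn+\be_t}$ on the two sides of Lemma \ref{Lem:normal}. By \eqref{Eq:lead},
$$-\Big(\beta_t,\ \sum_{r<t}n_r\beta_r\Big)=\Big(\beta_t,\ \beta_\ell-\beta_k-\sum_{r>t}n_r\beta_r\Big).$$
Substituting $\beta_\ell=\sum_rn_r\beta_r-\beta_k$ turns this into a recursion which determines $\bn$:
$$n_t=\Big\langle\beta_k-\sum_{k<r<t}n_r\beta_r,\ \beta_t^\vee\Big\rangle.$$
The $c_t$ obey the same recursion. Indeed, $\sigma_k(\alpha_i)=-\beta_k$ and $\sigma_r(\alpha_i)=\sigma_{r-1}(\alpha_i)+c_r\beta_r$ for $k<r<\ell$. Telescoping, as in \cite[Lemma 1]{FFR}, we find
\begin{equation}\label{Eq:c}
\Big\langle\beta_k-\sum_{k<r<t}c_r\beta_r,\ \beta_t^\vee\Big\rangle=-\big\langle\sigma_{t-1}(\alpha_i),\sigma_{t-1}(\alpha_{i_t})^\vee\big\rangle=c_t.
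\end{equation}
Hence $n_t=c_t$ for all $k<t<\ell$.\qed

\begin{remark}
It is noted in \cite{FFR} that the monomial still appears when $q$ is specialized away from small roots of unity. Although we do not need this, it can be recovered, together with the exact coefficient, by inserting into \eqref{Eq:bracket} the expansion of $x_\ell$ used there.

Let $E,F,K$ be the images of $E_i,F_i,K_i$ under $T_{\sigma_k}$, so that $z=[E,x_\ell]K$. Put
$$D_t(X)=\sum_{a=0}^{c_t}(-q_{i_t})^a\,x_t^{(a)}Xx_t^{(c_t-a)},\qquad D=D_{\ell-1}\cdots D_{k+1}.$$
The defining formula $T_j(F_i)=\sum_{a+b=-a_{ji}}(-q_j)^aF_j^{(a)}F_iF_j^{(b)}$ for $j\neq i$ gives $x_\ell=D(F)$. For $k<t<\ell$, the element $T_{\sigma_k}^{-1}(x_t)$ is a polynomial in the $F_j$ with $j\neq i$, so $E$ commutes with $x_t$. Therefore
$$(q_i-q_i^{-1})\,z=D(K)K-D(K^{-1})K.$$
The term $D(K)K$ lies in $U^-K^2$ and the other two lie in $U^-$, so $D(K)K=0$ by (A).

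Every product in $D(K^{-1})K$ contains $x_t$ exactly $c_t$ times, so the leading coefficient may be computed as if the $x_t$ $q$-commuted. Under this rule, \eqref{Eq:c} and $x_tK^{-1}=q^{(\beta_k,\beta_t)}K^{-1}x_t$ show that $M=K^{-1}x_{k+1}^{(c_{k+1})}\cdots x_{t-1}^{(c_{t-1})}$ satisfies $x_tM=q_{i_t}^{c_t}Mx_t$. By the $q$-binomial theorem,
$$D_t(M)=\sum_{a=0}^{c_t}(-1)^aq_{i_t}^{a(c_t+1)}\bino{c_t}{a}_{q_{i_t}}Mx_t^{(c_t)}=\prod_{a=1}^{c_t}(1-q_{i_t}^{2a})\cdot Mx_t^{(c_t)}.$$
The coefficient of $x_{k+1}^{(c_{k+1})}\cdots x_{\ell-1}^{(c_{\ell-1})}$ in $z$ is thus
$$\frac{q^{-(\beta_k,\beta_k+\beta_\ell)}}{q_i^{-1}-q_i}\prod_{k<t<\ell}\ \prod_{a=1}^{c_t}(1-q_{i_t}^{2a}),$$
which is non-zero at every $q\in\mathbb{C}^*$ with $q^4\neq1$ and $q^6\neq1$. This calculation does not use (C).
\end{remark}

\section{Quantum degree cones and tight monomial cones}\label{s3}

\subsection{The two cones}
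The quantum degree cone of \cite{BFF,FFR} is
$$\Dq(\g)=\{\bd\in\mathbb{R}^N\mid \bd\cdot(\be_k+\be_\ell-\bn)\geq0\text{ whenever $k<\ell$ and $x^{\bn}$ appears in }[x_\ell,x_k]_q\}.$$
Let $P$ be the set of positions $p$ for which $p[1]$ exists. For $p\in P$, put
$$\bv_p=\be_p+\be_{p[1]}+\sum_{p<t<p[1]}a_{i_t,i_p}\be_t.$$
The Langlands dual $\g^L$ has the transposed Cartan matrix, and its negative tight monomial cone is
$$\Lm(\g^L)=\{\bd\in\mathbb{R}^N\mid \bd\cdot\bv_p\geq0\text{ for all }p\in P\}.$$
The monomial in Theorem \ref{Thm:term} contributes the inequality $\bd\cdot\bv_k\geq0$ to $\Dq(\g)$. We thus recover \cite[Corollary 1]{FFR}.

\begin{corollary}\label{Cor:subset}
The cone $\Dq(\g)$ is contained in $\Lm(\g^L)$.
\end{corollary}

The other monomials impose no further condition. The next statement is \cite[Conjecture 1]{FFR}, and it contains the quiver-compatible case \cite[Theorem 4]{FFR}.

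\begin{theorem}\label{Thm:cones}
The equality $\Dq(\g)=\Lm(\g^L)$ holds for every simple Lie algebra $\g$ and every reduced decomposition $\underline{w}_0$.
\end{theorem}

\subsection{Partial weights}
For $0\leq p\leq N$ and $\bfm\in\mathbb{Z}^N$, we set
$$\nu_p(\bfm)=-\sigma_p^{-1}(m_1\beta_1+\cdots+m_p\beta_p).$$

\begin{lemma}\label{Lem:positive}
If $k<\ell$ and $x^{\bn}$ appears in $[x_\ell,x_k]_q$, then $\nu_p(\be_k+\be_\ell-\bn)\in\mathcal{Q}_+$ for all $p$.
\end{lemma}

\begin{proof}
Let $U[\gamma]=U^+_\gamma U^0U^-$, where $U^+_\gamma$ is the part of $U^+$ of weight $\gamma$. By (A), $U$ is the direct sum of the $U[\gamma]$. Moving the $F_j$ to the right of the $E_i$ can only delete factors $E_i$, so
\begin{equation}\label{Eq:filtration}
U[\gamma]\,U[\gamma']\subseteq\bigoplus_{\delta\in\mathcal{Q}_+}U[\gamma+\gamma'-\delta].
\end{equation}
Let $\theta=T_{\sigma_p}^{-1}$. By (B),
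\begin{align*}
\theta(x_t)&=-T_{i_p}^{-1}\cdots T_{i_{t+1}}^{-1}(E_{i_t}K_{i_t})\in U^+_{\nu_p(\be_t)}U^0 &&\text{for }t\leq p,\\
\theta(x_t)&=T_{i_{p+1}}\cdots T_{i_{t-1}}(F_{i_t})\in U^- &&\text{for }t>p.
\end{align*}
Hence $\theta(x^{\bfm})\in U[\nu_p(\bfm)]$ for all $\bfm\in\mathbb{N}^N$. These elements are linearly independent, so $\theta([x_\ell,x_k]_q)$ has a non-zero component in $U[\nu_p(\bn)]$. Now apply \eqref{Eq:filtration} to the two products of $\theta(x_k)\in U[\nu_p(\be_k)]$ and $\theta(x_\ell)\in U[\nu_p(\be_\ell)]$.
\end{proof}

\begin{lemma}\label{Lem:coordinates}
Let $\bfm\in\mathbb{Z}^N$ satisfy $\sum_tm_t\beta_t=0$, and let $b_p$ be the coefficient of $\alpha_{i_p}$ in $\nu_p(\bfm)$. Then $\bfm=\sum_{p\in P}b_p\bv_p$.
\end{lemma}

\begin{proof}
Write $\nu_t=\nu_t(\bfm)$. We have $\nu_0=\nu_N=0$ and
\begin{equation}\label{Eq:nu}
\nu_t=s_{i_t}(\nu_{t-1})+m_t\alpha_{i_t}.
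\end{equation}
So the coefficient of $\alpha_j$ in $\nu_t$ changes only at positions with letter $j$. It vanishes before the first such position, and from the last one onwards. This means that $b_t=0$ for $t\notin P$, and that $\nu_{t-1}=\sum_{p<t\leq p[1]}b_p\alpha_{i_p}$; here and below $p$ runs over $P$. Taking the coefficient of $\alpha_{i_t}$ in \eqref{Eq:nu} yields
$$m_t=b_t+\sum_{p[1]=t}b_p+\sum_{p<t<p[1]}a_{i_t,i_p}b_p,$$
which is the $t$-th entry of $\sum_{p}b_p\bv_p$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:cones}}
Suppose that $k<\ell$ and that $x^{\bn}$ appears in $[x_\ell,x_k]_q$. By Lemmas \ref{Lem:positive} and \ref{Lem:coordinates}, the vector $\be_k+\be_\ell-\bn$ is a combination of the $\bv_p$ with coefficients in $\mathbb{N}$. Every defining inequality of $\Dq(\g)$ therefore holds on $\Lm(\g^L)$. The other inclusion is Corollary \ref{Cor:subset}.\qed

\end{document}
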